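\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hf}{\mathcal{H}_{\rm f}}
\newcommand{\Lg}{\Lambda_{\rm g}}
\newcommand{\Li}{\Lambda_{\rm i}}
\newcommand{\He}{H_{\rm eff}}
\newcommand{\Ue}{U_{\rm eff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{\bf An elementary proof of the one-particle approximation
for dressed electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Teufel and Spohn that, in a slowly
varying potential, a dressed electron follows a one-particle dynamics until its
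classical momentum approaches the end of the isolated band. No
pseudodifferential calculus is needed. Transitions to other bands are handled by
one Duhamel formula. The escape of momentum is handled by a Gronwall estimate for
Hamilton's equations, which we apply twice and which replaces Egorov's theorem.
The original statement tacitly requires the Berry connection to vanish. We prove
the theorem with the geometric term included and show that this term is zero in
exactly those cases in which the original statement is true.
\end{abstract}

\section{Introduction}

A weak force changes the momentum of an electron so slowly that the surrounding
photons have time to follow. Electron and photon cloud should then move as a
single particle, whose kinetic energy is the ground state energy of the coupled
system at fixed total momentum. Teufel and Spohn \cite{TS} turned this
expectation into an estimate in operator norm. Our aim is to derive their
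estimate from the formulas of Taylor, Plancherel and Duhamel and from Gronwall's
inequality.

The guiding example is the Pauli-Fierz operator at total momentum $p$,
\begin{equation}\label{PF}
H_0(p)=\frac{1}{2m}\big(p-p_{\rm f}-eA_\rho(0)\big)^2+H_{\rm f}\,,
\end{equation}
where $p_{\rm f}$, $H_{\rm f}$ and $A_\rho$ are the momentum, the energy and the
smeared vector potential of a massive photon field. What matters is only that
$H_0(p)$ has an isolated simple eigenvalue $E(p)$, with eigenvector $\psi_0(p)$,
for $p$ in some set $\Lg$. One adds a potential $V(x)$, where $x=i\eps\nabla_p$ is
the macroscopic position, and compares $H=H_0+V(x)$ with $H_1=E(p)+V(x)$. The
main result of \cite{TS}, Theorem~2 there, reads
\begin{equation}\label{claim}
e^{-iHt/\eps}(\phi\,\psi_0)=\big(e^{-iH_1t/\eps}\phi\big)\,\psi_0+O(\eps)\,\|\phi\|
\end{equation}
for as long as the classical orbits with initial momentum in the support of
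$\phi$ keep their momentum well inside $\Lg$.

Two effects could spoil (\ref{claim}). The first is that the wave function leaks
out of $\Lg$. In \cite{TS} this is excluded through the Weyl calculus, the
Calder\'on-Vaillancourt theorem and Egorov's theorem. We use instead that the
Heisenberg operators and the classical flow both solve Hamilton's equations. By
Gronwall's inequality, an operator which nearly intertwines two solutions at time
zero does so at later times. Let $g$ be a cutoff to the initial momenta and $f_t$
a cutoff to the forbidden momenta at time $t$. Comparing the quantum solution
with the classical one gives $f_tg=O(\sqrt\eps)$. Comparing it with itself gives
$[f_t,g]=O(\eps)$. Hence
\begin{equation}\label{square}
f_t^2g^2=(f_tg)^2+f_t\,[f_t,g]\,g=O(\eps)\,,
\end{equation}
and no better bound will be required.

The second effect consists of transitions to the rest of the spectrum. In
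\cite{TS} they are controlled by a block diagonal comparison Hamiltonian, a chain
of sharp momentum cutoffs and an integration by parts in time. We use one smooth
cutoff and correct the embedding $\phi\mapsto\phi\,\psi_0$ by an explicit term of
order $\eps$. Duhamel's formula can then be estimated directly.

The computation also shows that (\ref{claim}) needs a proviso. The proof of
Lemma~11 in \cite{TS} uses $\langle\psi_0,\nabla\psi_0\rangle=0$, but the argument
given there shows only that the real part vanishes. The imaginary part is the
Berry connection. If it is not zero and $V\neq0$, then (\ref{claim}) is false. We
therefore prove the theorem with the corresponding term added to $H_1$. This
covers all bands admitted in \cite{TS} and is literally the original statement
whenever the latter is true, in particular for (\ref{PF}). Here and below we
refer to the preprint of October 2000. We have not compared it with the journal
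version.

Three lines of earlier work are close to ours.

\noindent (i) Spohn and Teufel \cite{ST} carried the method of \cite{TS} over to
the Born-Oppenheimer approximation, see also \cite{T}. Smooth cutoffs and the
Berry term appear there already. For locally isolated bands they assume smooth
fibers and rely again on Egorov's theorem.

\noindent (ii) Removing the interband coupling with the reduced resolvent goes
back to Kato \cite{K}. Corrected subspaces and intertwiners were constructed to
all orders in \cite{NS,PST1} with operator valued symbols, and the first order is
computed by hand in \cite[Section 2.2]{PST2}. Our operator $J$ is a localized
form of this first order intertwiner, and we claim no novelty for it.

\noindent (iii) Gronwall estimates between quantum and classical motion go back
at least to Hepp \cite{H}. Golse and Paul \cite{GP1,GP2} prove them for a
quantum-classical transport cost. Cotler and Hern\'andez \cite{CH} obtain an
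Egorov theorem with error $\sqrt\hbar$ for the Husimi function of an arbitrary
state, a result of the same kind as our bound on $f_tg$. Commutators with
position and momentum are propagated, through the Fourier representation of the
potential and Gronwall's inequality, by Benedikter, Porta and Schlein \cite{BPS}.
The wave packet transform is standard, cf.\ \cite{F}. What we have not seen
elsewhere is the derivation of both bounds from a single lemma and their
combination (\ref{square}), which yields the full rate $\eps$ without symbol
calculus.

Section 2 contains the assumptions and the statements. The proof of the theorem
occupies Sections 3 and 4 and uses no result of the papers just quoted. In
Section 5, on which that proof does not depend, we show that the geometric term
cannot be dropped.

\section{Setting and main results}

\subsection{Setting}

We keep the assumptions of \cite{TS}. Let $M$ be $\R^d$ or a flat torus
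$\R^d/\Gamma$, let $\Hf$ be a separable Hilbert space, and let
$H_0=\int^\oplus_M dp\,H_0(p)$ be self-adjoint on
$\mathcal H=L^2(M)\otimes\Hf$. The fibers are self-adjoint on a common domain
$\mathcal D_0$, which we equip with one of the equivalent graph norms. On a
compact convex set $\Lg\subseteq M$ with non-empty interior we assume that
$H_0(\cdot)\in C^2(\Lg,\mathcal L(\mathcal D_0,\Hf))$ and that
\[
H_0(p)\psi_0(p)=E(p)\psi_0(p)\,,\qquad \|\psi_0(p)\|=1\,,
\]
where $E(p)$ is an isolated simple eigenvalue, $E\in C^\infty(\Lg)$ and
$\psi_0\in C^2(\Lg,\Hf)$. On the choice of $\psi_0$ see Section 2.3. We write
$P_0(p)$ for the orthogonal projection onto $\psi_0(p)$ and fix any continuation
of $E$ to a real function in $C^\infty_0(M)$.

The potential $V(y)=\int dk\,\widehat V(k)e^{ik\cdot y}$ is real, with
$\int dk\,|k|^n|\widehat V(k)|<\infty$ for all $n\geq0$. For $0<\eps\leq1$ we put
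$x=i\eps\nabla_p$ and
\[
H=H_0+V(x)\,,\qquad H_1=E(p)+V(x)\,.
\]
The Berry connection $\cA=i\langle\psi_0,\nabla\psi_0\rangle$ is a real $C^1$
vector field on $\Lg$, and hence Lipschitz. We fix any real bounded Lipschitz
continuation to $M$, taking zero if $\cA=0$, and define on $L^2(M)$
\begin{equation}\label{Heff}
\He=H_1+\eps B\,,\qquad
B=\tfrac12\big(\cA(p)\cdot\nabla V(x)+\nabla V(x)\cdot\cA(p)\big)\,.
\end{equation}
Let $U(t)=e^{-iHt}$, $U_1(t)=e^{-iH_1t}$ and $\Ue(t)=e^{-i\He t}$. The two
Hilbert spaces are related by
\[
\cU^*:L^2(M)\to\mathcal H\,,\qquad \cU^*\phi=\one_{\Lg}\,\phi\,\psi_0\,,
\]
and by its adjoint $\cU$, where $\one_A$ is the characteristic function of $A$.
Thus $\cU\cU^*=\one_{\Lg}$.

Let $\Phi^t=(\Phi^t_x,\Phi^t_p)$ be the flow of
\begin{equation}\label{Ham}
\dot y=\nabla E(\xi)\,,\qquad \dot\xi=-\nabla V(y)
\end{equation}
on $\R^d\times M$, and write $A+\delta$ for the closed $\delta$-neighborhood of
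$A\subseteq M$. We fix $\delta>0$ and a compact set $\Li$ of initial momenta with
$\Li+\delta\subseteq\Lg$. The admissible initial states form the range of
$P_{\rm i}=\cU^*\one_{\Li}\cU$, and the admissible times are bounded by
\[
T^\delta_{\rm m}=\sup\big\{t\geq0:\ \Phi^s_p(\R^d\times\Li)+\delta\subseteq\Lg
\ \mbox{ for all } s\in[0,t]\big\}\,.
\]
We also fix a finite $T\leq T^\delta_{\rm m}$ and let $\Lambda$ be the closure of
$\bigcup_{0\leq t\leq T}\Phi_p^t(\R^d\times\Li)$. Since the flow is continuous
and $\Lg$ is closed, $\Lambda+\delta\subseteq\Lg$. The symbol $O(\eps^\alpha)$
stands for an operator of norm at most $C\eps^\alpha$, with $C$ independent of
$\eps\in(0,1]$ and of the times in $[0,T]$ that occur.

The escape of momentum is bounded by the following lemma, proved in Section~3.

\begin{lemma}\label{leak}
For every real bounded Lipschitz vector field $\cA$ in {\rm(\ref{Heff})},
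\[
\big(1-\one_{\Lambda+\delta/2}\big)\,\Ue(t/\eps)\,\one_{\Li}=O(\eps)\,.
\]
\end{lemma}

\subsection{Main results}

\begin{theorem}\label{main}
Under the above assumptions there is a constant $C$ such that
\begin{equation}\label{maineq}
\big\|\big(U(t/\eps)-\cU^*\,\Ue(t/\eps)\,\cU\big)P_{\rm i}\big\|\leq C\,\eps
\end{equation}
for $0\leq t\leq T$ and $0<\eps\leq1$. In particular, if $\cA=0$ or $V=0$, then
{\rm(\ref{maineq})} holds with $U_1$ in place of $\Ue$.
\end{theorem}

The estimate with $U_1$ is Theorem 2 of \cite{TS}. It is valid in no other case.

\begin{proposition}\label{nec}
Let $V\neq0$ and $T>0$. If {\rm(\ref{maineq})} holds with $U_1$ in place of
$\Ue$, then $\cA=0$ almost everywhere on $\Li$.
\end{proposition}

Since the force is bounded, every closed ball in the interior of $\Lg$ is an
admissible $\Li$ with $T^\delta_{\rm m}>0$ for small $\delta$. So for $V\neq0$
the original statement forces $\cA=0$ on all of $\Lg$.

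This cannot always be achieved by a change of phase. On the unit disc in $\R^2$
take $\psi_0(p)=(\cos p_1,\,e^{ip_2}\sin p_1)\in\C^2$ and $H_0(p)=1-P_0(p)$. Then
$\cA=(0,-\sin^2p_1)$ has non-zero curl, whereas a change of phase only adds a
gradient.

\subsection{The phase in the Nelson and Pauli-Fierz models}

The eigenvector $\psi_0$ is part of the data, since it defines $\cU$. For
$M=\R^d$ a $C^2$ choice is obtained as follows. By the Riesz formula $P_0$ is
$C^2$ on $\Lg$. Fix $q\in\Lg$ and a unit vector $\varphi\in{\rm Ran}\,P_0(q)$, and
for $p\in\Lg$ put $q_n=q+\frac nN(p-q)$. For $N$ large,
$\|P_0(q_n)-P_0(q_{n-1})\|<1$ for all $p$ and $1\leq n\leq N$. Then
$P_0(q_N)\cdots P_0(q_1)\varphi$ never vanishes, and we normalize it to get
$\psi_0(p)$.

Suppose that all $H_0(p)$ commute with one antiunitary involution. If $\varphi$
is chosen invariant under it, then so is $\psi_0(p)$. Hence
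$\langle\psi_0,\nabla\psi_0\rangle$ is real as well as imaginary, and $\cA=0$. For
(\ref{PF}) and for the Nelson model, with a real radial form factor, complex
conjugation of the Fock space wave functions in momentum representation is such
an involution. Thus, wherever these models have an isolated simple band
(cf.\ \cite[Section 2.3]{TS}), Theorem \ref{main} gives (\ref{claim}) without any
correction.

\section{Preliminaries on commutators and Hamilton's equations}

Let $\cF$ be the class of functions $v(y)=\int\mu(dk)\,e^{ik\cdot y}$ on $\R^d$,
where $\mu$ is a complex measure with $\int|\mu|(dk)\,|k|^n<\infty$ for all
$n\geq0$. It is a linear space, stable under differentiation. It contains $V$,
the constants, $C^\infty_0(\R^d)$ and the smooth periodic functions. A bounded
function $u$ on $M$ with values in $\C$ or $\Hf$ is identified with the operator
$\phi\mapsto\phi u$ from $L^2(M)$ to $L^2(M)$ or $\mathcal H$.

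\begin{lemma}\label{comm}
Let $v\in\cF$. If $u$ is bounded and Lipschitz, then $[v(x),u]=O(\eps)$. If $u$ is
$C^2$ with compact support, then
\[
[v(x),u]=i\eps\,\nabla u\cdot\nabla v(x)+O(\eps^2)\,.
\]
\end{lemma}

\noindent{\bf Proof.} Since $(e^{ik\cdot x}\phi)(p)=\phi(p-\eps k)$,
\[
[v(x),u]=\int\mu(dk)\,\big(u(p-\eps k)-u(p)\big)\,e^{ik\cdot x}\,.
\]
In the first case the bracket is bounded by $C\eps|k|$. In the second it differs
from $-\eps k\cdot\nabla u(p)$ by at most $C\eps^2|k|^2$, and
$-\int\mu(dk)\,k\,e^{ik\cdot x}=i\nabla v(x)$. \eop

We now work on $L^2(\R^d)$. If $M$ is a torus, functions on $M$ are read as
periodic functions on $\R^d$. We return to $L^2(M)$ at the end of the section.

Write $z=(x,p)$ and
$z(t)=(x(t),p(t))=\Ue(-t/\eps)\,z\,\Ue(t/\eps)$. We have
$[x_j,u(p)]=i\eps\,\partial_ju(p)$ for bounded Lipschitz $u$, and
$[p_j,v(x)]=-i\eps\,\partial_jv(x)$ for $v\in\cF$. Therefore $[B,z_j]=O(\eps)$,
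and $\He$ is a bounded operator on each $D(z_j)$ with its graph norm. So $\Ue$
preserves $D(z_j)$, and on these domains
\begin{equation}\label{Heis}
\dot x(t)=\nabla E(p(t))+O(\eps)\,,\qquad
\dot p(t)=-\nabla V(x(t))+O(\eps)\,.
\end{equation}
We call $z(t)$ the \emph{quantum solution}. By (\ref{Ham}), the operators of
multiplication by the components of $\Phi^t(y,\xi)$ on $L^2(\R^{2d},dy\,d\xi)$
satisfy the same equations without error terms. We call them the \emph{classical
solution}. For both solutions the time derivatives are bounded and the domains do
not depend on $t$.

\begin{lemma}\label{stab}
Let $Z(t)=(Y(t),\Xi(t))$ be the quantum or the classical solution, and let $W$ be
a contraction from $L^2(\R^d)$ to the space on which $Z$ acts. Suppose that, for
some $0<\alpha\leq1$ and $j=1,\ldots,2d$, $W$ maps $D(z_j)$ into $D(Z_j(0))$ and
$Z_j(0)W-Wz_j=O(\eps^\alpha)$. Then for every $v\in\cF$
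\[
v(\Xi(t))\,W-W\,v(p(t))=O(\eps^\alpha)\,.
\]
\end{lemma}

\noindent{\bf Proof.} The function
$\Delta(t)=\sum_{j=1}^{2d}\|Z_j(t)W-Wz_j(t)\|$ is finite and continuous.
Differentiating $e^{irZ_j(t)}We^{-irz_j(t)}$ with respect to $r$ on $D(z_j)$ gives
\[
\big\|e^{irZ_j(t)}W-We^{irz_j(t)}\big\|\leq|r|\,\|Z_j(t)W-Wz_j(t)\|\,.
\]
Moving $W$ through the $d$ commuting factors of $e^{ik\cdot\Xi(t)}$, one at a
time, we get $\|e^{ik\cdot\Xi(t)}W-We^{ik\cdot p(t)}\|\leq|k|\,\Delta(t)$. Hence
\begin{equation}\label{Lip}
\big\|v(\Xi(t))W-Wv(p(t))\big\|\leq\Delta(t)\int|\mu|(dk)\,|k|\,,
\end{equation}
and the same holds for the pair $Y(t)$, $x(t)$. We integrate (\ref{Heis}) for $Z$
and for $z$ and use these bounds with $v=\partial_jE$ and $v=\partial_jV$. The
result is
\[
\Delta(t)\leq\Delta(0)+C\eps+C\int_0^tds\,\Delta(s)\,.
\]
By Gronwall's inequality $\Delta(t)\leq C\eps^\alpha$, and (\ref{Lip}) gives the
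claim. \eop

\noindent{\bf Proof of Lemma \ref{leak}.} The vector field (\ref{Ham}) is
globally Lipschitz, and hence so is $\Phi^t$, uniformly for $t\in[0,T]$. Thus
there is an $r>0$ such that $\Phi^t_p(y,\xi)\in\Lambda+\delta/4$ for all
$y\in\R^d$, $\xi\in\Li+r$ and $t\in[0,T]$. Choose smooth $f,g:M\to[0,1]$ with
\[
\begin{array}{ll}
g=1\ \mbox{ on }\Li\,, & g=0\ \mbox{ outside }\Li+r\,,\\[2pt]
f=0\ \mbox{ on }\Lambda+\delta/4\,,\quad & f=1\ \mbox{ outside }\Lambda+\delta/2\,.
\end{array}
\]
Then $f,g\in\cF$. Put $f_t=f(p(t))$ and $g=g(p)$. It suffices to prove
\begin{equation}\label{suff}
\big\|f^2\,\Ue(t/\eps)\,g^2\big\|=\big\|f_t^2g^2\big\|\leq C\eps\,,
\end{equation}
and by the identity (\ref{square}) this follows from $[f_t,g]=O(\eps)$ and
$f_tg=O(\sqrt\eps)$.

For the first bound let $Z$ be the quantum solution and $W=g$. Since
$[z_j,g]=O(\eps)$, Lemma \ref{stab} gives $[f_t,g]=O(\eps)$.

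For the second let $Z$ be the classical solution. For a Schwartz function $w$ put
\[
(W_w\phi)(y,\xi)=(2\pi\eps)^{-d/2}\int dp\;e^{iy\cdot p/\eps}\,w(p-\xi)\,\phi(p)\,.
\]
Plancherel's formula in $y$ shows $\|W_w\phi\|=\|w\|\,\|\phi\|$. Moreover
\[
y_jW_w-W_wx_j=W_{x_jw}\,,\qquad \xi_jW_w-W_wp_j=-W_{p_jw}\,,
\]
the former by an integration by parts. These identities hold on Schwartz
functions and extend by closure to $D(x_j)$ and $D(p_j)$. For
$w(p)=(\pi\eps)^{-d/4}e^{-p^2/2\eps}$ we have $\|w\|=1$ and
$\|x_jw\|=\|p_jw\|=\sqrt{\eps/2}$. So $W=W_w$ is an isometry to which Lemma
\ref{stab} applies with $\alpha=1/2$. Using the lemma at the times $t$ and $0$,
\[
Wf_t\,g=f(\Xi(t))\,Wg+O(\sqrt\eps)=f(\Xi(t))\,g(\Xi(0))\,W+O(\sqrt\eps)\,.
\]
By the choice of $r$, the function $f(\Phi^t_p(y,\xi))\,g(\xi)$ vanishes
identically. Hence $f_tg=O(\sqrt\eps)$, which proves (\ref{suff}) on $L^2(\R^d)$.

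If $M=\R^d/\Gamma$, we pass to $L^2(M)$ by the Bloch-Floquet transformation
$\phi_\theta(p)=\sum_{\gamma\in\Gamma}e^{i\theta\cdot(p+\gamma)}\phi(p+\gamma)$,
with $\theta$ in a cell of the dual lattice centered at $0$. Up to normalization
it is unitary from $L^2(\R^d)$ onto $\int^\oplus d\theta\,L^2(M)$. It commutes
with periodic functions of $p$ and turns $x$ into $x+\eps\theta$. The fibers of
$f^2\Ue(t/\eps)g^2$ are therefore norm continuous in $\theta$, so each of them
obeys (\ref{suff}). The fiber at $\theta=0$ is the operator on $L^2(M)$ that we
had to bound. \eop

\section{Comparison of the unitary groups}

This section contains the proof of Theorem \ref{main}. Choose
$\chi\in C^\infty_0(M)$ with support in the interior of $\Lg$ and with $\chi=1$
near $\Lambda+\delta/2$. Because $E(p)$ is isolated and simple,
\[
S(p)=H_0(p)-E(p)+P_0(p):\ \mathcal D_0\to\Hf
\]
is invertible for $p\in\Lg$, and $(H_0-E)S^{-1}=1-P_0$. Since $S$ is $C^1$ in
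$p$, so is its inverse. We define
\[
u=\chi\,\psi_0\,,\qquad \eta=-i\chi\,S^{-1}\nabla\psi_0\,,\qquad
J=u+\eps\,\eta\cdot\nabla V(x)\,.
\]
Extended by zero, $u$ is $C^2$ and $\eta$ is $C^1$ on $M$, both with compact
support. They take values in $\mathcal D_0$ and satisfy
\begin{equation}\label{fiber}
(H_0-E)\,u=0\,,\qquad (H_0-E)\,\eta=u\,\cA-i\chi\nabla\psi_0\,.
\end{equation}
In particular $J$ maps $L^2(M)$ into $D(H)$, and $HJ$ is bounded.

We compute $HJ-J\He$, abbreviating $V=V(x)$ and $\nabla V=\nabla V(x)$. By Lemma
\ref{comm} we have $B=\cA\cdot\nabla V+O(\eps)$. The same lemma and
(\ref{fiber}) give
\begin{align*}
Hu-u\He&=[V,u]-\eps\,uB\\
&=\eps\,(i\nabla u-u\,\cA)\cdot\nabla V+O(\eps^2)\,,\\[4pt]
H\,\eta\cdot\nabla V-\eta\cdot\nabla V\,\He
&=(H_0-E)\,\eta\cdot\nabla V+\eta\cdot[E,\nabla V]\\
&\qquad+[V,\eta]\cdot\nabla V-\eps\,\eta\cdot\nabla V\,B\\
&=(u\,\cA-i\chi\nabla\psi_0)\cdot\nabla V+O(\eps)\,.
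\end{align*}
Add $\eps$ times the second equation to the first. At order $\eps$ only the
derivative of the cutoff survives, and with Lemma \ref{comm} once more
\[
HJ-J\He=i\eps\,(\psi_0\nabla\chi)\cdot\nabla V+O(\eps^2)
=i\eps\,\nabla V\cdot(\psi_0\nabla\chi)+O(\eps^2)\,.
\]
As $\nabla\chi$ vanishes on $\Lambda+\delta/2$, Lemma \ref{leak} yields
$(HJ-J\He)\,\Ue(s/\eps)\one_{\Li}=O(\eps^2)$. By Duhamel's formula
\begin{multline}\label{Duh}
\big(U(t/\eps)J-J\,\Ue(t/\eps)\big)\one_{\Li}\\
=-\frac i\eps\int_0^tds\;U\big((t-s)/\eps\big)\,(HJ-J\He)\,\Ue(s/\eps)\,\one_{\Li}
=O(\eps)\,.
\end{multline}
Finally $J-\cU^*=\cU^*(\chi-1)+O(\eps)$, so that
$(J-\cU^*)\,\Ue(s/\eps)\one_{\Li}=O(\eps)$ by Lemma \ref{leak}. Using this for
$s=0$ and $s=t$, we may replace $J$ by $\cU^*$ on the left of (\ref{Duh}). Now
multiply by $\cU$ from the right. Since $\cU^*\one_{\Li}\cU=P_{\rm i}$ and
$\one_{\Li}\cU=\cU P_{\rm i}$, the result is (\ref{maineq}). \eop

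Of the assumptions on the moments of $\widehat V$, the proof has used only
$\int dk\,(1+|k|^2)|\widehat V(k)|<\infty$.

\section{Necessity of the geometric term}

It remains to prove Proposition \ref{nec}. Its hypothesis and Theorem \ref{main}
imply $\one_{\Lg}\big(\Ue(t/\eps)-U_1(t/\eps)\big)\one_{\Li}=O(\eps)$. Lemma
\ref{leak} applies to both groups and allows us to omit $\one_{\Lg}$. Thus
\[
(\Omega(t)-1)\,\one_{\Li}=O(\eps)\,,\qquad\mbox{where}\quad
\Omega(t)=U_1(-t/\eps)\,\Ue(t/\eps)\,.
\]
We have $i\dot\Omega(t)=B(t)\Omega(t)$ with $B(t)=U_1(-t/\eps)BU_1(t/\eps)$. By
Lemma \ref{comm}, $[H_1,B]=O(\eps)$. Hence $\|B(t)-B\|\leq Ct$ and
$\|\Omega(t)-1+itB\|\leq Ct^2$, uniformly in $\eps$. For small $\eps$ we may take
$t=\sqrt\eps$. This gives $B\one_{\Li}=O(\sqrt\eps)$ and therefore
\begin{equation}\label{small}
\cA\cdot\nabla V(x)\,\one_{\Li}=O(\sqrt\eps)\,.
\end{equation}

Given $y\in\R^d$, choose $y_\eps\to y$, with $y_\eps/\eps$ in the dual lattice if
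$M$ is a torus. Then
\[
e^{iy_\eps\cdot p/\eps}\,\nabla V(x)\,e^{-iy_\eps\cdot p/\eps}
=\nabla V(y_\eps+i\eps\nabla_p)\longrightarrow\nabla V(y)
\]
strongly as $\eps\to0$. Applying (\ref{small}) to the function
$e^{-iy_\eps\cdot p/\eps}\one_{\Li}(p)$, we find $\cA(p)\cdot\nabla V(y)=0$ for
almost every $p\in\Li$. The vectors $\nabla V(y)$ span $\R^d$. Otherwise $V$ would
be constant along some direction and, as it vanishes at infinity, would be zero.
Taking $d$ points $y$ whose gradients form a basis, we conclude that $\cA=0$
almost everywhere on $\Li$. \eop

\end{document}
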